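\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
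\newcommand{\fF}{\mathfrak F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bI}{\mathbb I}
\newcommand{\ri}{\mathrm i}
\newcommand{\ty}{\tilde y}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Integrability on all symplectic leaves of the reduced doubles of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cotangent bundle, the Heisenberg double and the internally fused quasi-Poisson double of a simple, simply connected compact Lie group $G$ each carry two master integrable systems. Feh\'er conjectured that their reductions by the conjugation action are integrable on every symplectic leaf of the singular quotient. We prove this for all six systems and all $G$, with explicit constants of motion. We also compute the number of independent Hamiltonians on each leaf, which gives an exact criterion for the leaf to be Liouville rather than degenerately integrable. For every non-central value of the moment map, the leaves of principal orbit type are dense in the reduced space and carry $\ell=\rank(G)$ independent Hamiltonians. The Liouville integrable ones among them are the known spinless models of type $A$, together with one further system for each group $\Spin(2\ell+1)$. On lower strata, two systems in duality can have different ranks.
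\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many integrable particle systems are projections of explicitly solvable flows on a phase space with a large symmetry group. This is how one understands the Sutherland and Ruijsenaars--Schneider models, their dualities and their spin extensions \cite{KKS,Res,FA,FK1,FK2}. The quotient space is usually singular. Counting arguments then describe what happens at its generic points, but they say nothing about a symplectic leaf that consists entirely of non-generic points.

Let $G$ be a compact, connected and simply connected Lie group whose Lie algebra $\fg$ is simple, of rank $\ell$. In \cite{F23}, Feh\'er studied the cotangent bundle $T^*G$, the Heisenberg double $\fM$ and the quasi-Poisson double $\fD$. Each of them can be written as
\begin{equation}
X=G\times Y,\qquad Y=\fg,\quad Y=\fP:=\exp(\ri\fg)\subset G^\bC,\quad\hbox{or}\quad Y=G,
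\end{equation}
with $G$ acting by conjugation on both factors. The invariant functions form a Poisson algebra, and $X/G$ is a disjoint union of symplectic leaves. The invariant functions of either factor Poisson commute, so there are six `master systems' in all. We use the following version of Nekhoroshev's definition \cite{Nekh}.

\begin{defn}\label{def:int}
Let $S$ be a connected symplectic manifold and $\fH\subset C^\infty(S)$ an Abelian Poisson algebra with complete flows. Suppose that $\fH$ has functional dimension $\delta$, that is, the differentials of its elements span a $\delta$-dimensional space at each point of a dense open set. We call $\fH$ \emph{integrable of rank $\delta$} if its centralizer has functional dimension $\dim S-\delta$. It is \emph{Liouville integrable} if $2\delta=\dim S$, and \emph{degenerately integrable} if $2\delta<\dim S$. The trivial case $\delta=0$, in which the Hamiltonians are constant, is allowed.
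\end{defn}

\subsection*{The conjecture and earlier work}

Section 5 of \cite{F23} conjectures that the six reduced systems are integrable on all symplectic leaves, degenerately on the generic leaves and in the Liouville sense on exceptional ones.

The picture for generic leaves goes back to Reshetikhin \cite{Res}, whose constants of motion are the ones used below; see also \cite{AR,Zung}. For the Hamiltonians that depend on the second factor of $T^*G$ or $\fM$, Feh\'er \cite{Fnotes,F24} proved integrability on the Poisson manifold of principal orbit type, and on the generic leaves of a dense open part of it. In \cite{Fnotes} he conjectured, for $T^*G$, that this part meets every maximal leaf in a dense subset, and asked whether the same is true of all leaves of principal orbit type. Feh\'er and Fairon \cite{FF} used Hamiltonian torus actions to prove, for all six systems, integrability of rank $\ell$ on every leaf of a dense open subset of the principal stratum.

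The other strata were taken up by Chen, Jiang, Reshetikhin and Xiao \cite{CJRX}, who introduced a notion of stratified superintegrability and studied the spin Sutherland systems on $T^*\SU(3)$. Ma and Zhang \cite{MZ} treated these systems on $T^*\SU(m)$ for any coadjoint orbit. They obtained rank $m-1$ on all orbit type strata after restricting to a dense open set of simple spectra of the Lax matrix. Leaves on which the Lax matrix is nowhere regular lie outside the scope of that result.

\subsection*{The results}

We prove the conjecture and determine the rank on every leaf. Take any $x\in X$. Let $H$ be its isotropy group, $\mu$ the value of the moment map at $x$, and $n$ the component of $x$ on which the Hamiltonians depend. Put $\fz=\fg^H$, and let $c$ be the dimension of the centre of $H$. Theorem \ref{thm:main} says that the system on the leaf $S$ through $x$ is integrable, with
\begin{equation}\label{intro}
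\dim S=\dim\fz-\dim\fz_\mu+2c,\qquad \delta=\rank\fz^\sharp_n+c .
\end{equation}
Here subscripts denote centralizers, and $\fz^\sharp$ is the smallest $n$-stable ideal of $\fz$ whose orthogonal complement centralizes $\mu$. No regularity assumption is made on $H$, $\mu$ or $n$.

Theorem \ref{thm:princ} shows that for every non-central $\mu$ the leaves of principal orbit type are dense in the reduced space, and that each of them has rank $\ell$. It also settles both the conjecture and the question of \cite{Fnotes}. The Liouville integrable leaves are described in Section \ref{S:Liou}. Besides the spinless models of type $A$, the principal stratum contains one more family, which lives on the quasi-Poisson doubles of the groups $\Spin(2\ell+1)$. We know of no earlier appearance of it.

Integrability itself follows from a short duality argument on the tangent space of the leaf. The rank requires more work. We show that at a generic point of any leaf $n$ is regular relative to $\fz$, and we determine the infinitesimal stabilizer in $\fz$ of the constants of motion. The density statement rests on the observation that a certain difference of two dynamical $r$-matrices has trace zero.

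\subsection*{Layout and notations}

Section \ref{S:doubles} puts the master systems into a common form. Section \ref{S:main} proves \eqref{intro} and integrability, and Sections \ref{S:princ} and \ref{S:Liou} treat the principal and the Liouville integrable leaves. Auxiliary facts are collected in two appendices.

For a point $z$ of a $G$-manifold, $G_z$ is its isotropy group, $\fg_z$ is the Lie algebra of $G_z$, and $\fg\cdot z$ is the tangent space to the orbit. For a subalgebra $\fa\subset\fg$ we write $\fa_z=\fa\cap\fg_z$. A superscript $H$ denotes the set of $H$-fixed elements. The Killing form is $\langle-,-\rangle$. We fix a maximal torus $G_0$ and write $\fg=\fg_0\oplus\fg_\perp$ for the associated orthogonal decomposition. Matrix notation is used throughout, with $G$ unitary.

\section{The doubles and their master systems}\label{S:doubles}

\subsection{The three doubles}

We recall the brackets from \cite{F23}. The $\fg$-valued left and right derivatives with respect to a variable $g\in G$ are defined by
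\[
\langle Z,\nabla F\rangle+\langle Z',\nabla'F\rangle=\tfrac{d}{dt}\big|_{t=0}F(e^{tZ}ge^{tZ'}),
\]
and a subscript indicates the variable. On $T^*G=\{(g,y)\}=G\times\fg$,
\begin{equation}\label{PB1}
\{F,f\}=\langle\nabla_1F,d_2f\rangle-\langle\nabla_1f,d_2F\rangle+\langle y,[d_2F,d_2f]\rangle .
\end{equation}

Next, let $G^\bC=BG$ be the Iwasawa decomposition, and write $Z=Z_\fg+Z_\fb$ according to $\fg^\bC=\fg\oplus\fb$. Both summands are isotropic for $\langle-,-\rangle_\bI=\mathrm{Im}\langle-,-\rangle$. Using this form in place of $\langle-,-\rangle$ gives $\fb$-valued derivatives $D,D'$ on $G$, with $DF=(\ri\nabla F)_\fb$, and $\fg$-valued derivatives $D,D'$ on $B$. On the Heisenberg double $\fM=\{(g,b)\}=G\times B$,
\begin{equation}\label{PB2}
\{F,f\}=\langle D_2'F,b^{-1}(D_2f)b\rangle_\bI-\langle D_1'F,g^{-1}(D_1f)g\rangle_\bI+\langle D_1F,D_2f\rangle_\bI-\langle D_1f,D_2F\rangle_\bI .
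\end{equation}
We identify $B$ with $\fP$ through $y=bb^\dagger$, which turns the dressing action into conjugation.

Finally, on $\fD=\{(g_1,g_2)\}=G\times G$,
\begin{equation}\label{PB3}
\begin{aligned}
2\{F,f\}={}&\langle\nabla_1'f,\nabla_2F+\nabla_2'F\rangle+\langle\nabla_1f,\nabla_2'F-\nabla_2F\rangle\\
&+\langle\nabla_1f,\nabla_1'F\rangle+\langle\nabla_2'f,\nabla_2F\rangle-(F\leftrightarrow f).
\end{aligned}
\end{equation}
Here we use the variables $(g,y)=(g_1^{-1},g_2)$.

In each case $\Pi$ denotes the bivector of the bracket, and $\ty:=g^{-1}yg$. The equivariant map $\Phi:X\to Y$ given by
\begin{equation}\label{Phi}
\Phi=y-\ty\quad(Y=\fg),\qquad \Phi=\ty^{-1/2}y\,\ty^{-1/2}\quad(Y=\fP),\qquad \Phi=\ty y^{-1}\quad(Y=G)
\end{equation}
will be called the moment map. For $Y=\fP$ this name is justified in Appendix \ref{app:B}. An element $\mu\in Y$ is \emph{central} if $G_\mu=G$. For every $y\in Y$ the group $G_y$ is connected and of rank $\ell$, and $T_yY\simeq\fg$ as a $G_y$-module.

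\subsection{Symplectic leaves}

We need two standard consequences of the slice theorem for a $G$-manifold $Z$ \cite{DK,OR}.
\begin{enumerate}
\item[(O1)] Near $z\in Z$, the points of the same orbit type as $z$ form a submanifold with tangent space $\fg\cdot z+(T_zZ)^{G_z}$. The differentials at $z$ of the invariant functions are exactly the $G_z$-fixed covectors that annihilate $\fg\cdot z$. Hence a vector tangent to this submanifold is annihilated by all of them only if it lies in $\fg\cdot z$.
\item[(O2)] The isotropy groups of points near $z$ are conjugate to subgroups of $G_z$. Hence, for any continuous map into $Z$, the orbit type of the value is locally constant on a dense open set.
\end{enumerate}

Given $x\in X$, we write from now on
\begin{equation}\label{data}
H=G_x,\qquad \fh=\fg_x,\qquad \mu=\Phi(x),\qquad \fz=\fg^H,\qquad c=\dim\fh^H .
\end{equation}
Thus $c$ is the dimension of the centre of $H$. Let $\cN_x\subset T_x^*X$ be the annihilator of $\fg\cdot x$. Its elements will be called \emph{conormal}.

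\begin{prop}[Singular reduction]\label{prop:red}
The following holds for all three doubles.
\begin{enumerate}
\item[(a)] The connected component $M$ of $x$ in $\{x'\mid\Phi(x')=\mu,\ G_{x'}=H\}$ is a submanifold, with $T_xM=(\ker d\Phi_x)^H$. Its image $S\subset X/G$ is the symplectic leaf through the orbit of $x$. The map $M\to S$ is a submersion whose differential at $x$ has kernel $\fz_\mu\cdot x$. The brackets and the flows of invariant functions descend to those of their restrictions to $S$.
\item[(b)] The cokernel of $d\Phi_x$ is isomorphic to $\fh$ as an $H$-module. The space $W=\ker d\Phi_x/\fg_\mu\cdot x$ is a symplectic $H$-module. Up to the sign of the form, it is isomorphic to the quotient of $(\cN_x,\Pi)$ by the radical of $\Pi|_{\cN_x}$.
\item[(c)] Let $\Phi_W$ be the quadratic moment map of the $H$-module $W$. A neighbourhood of $G_\mu\cdot x$ in $\Phi^{-1}(\mu)$ is $G_\mu$-equivariantly homeomorphic to a neighbourhood of the zero section in $G_\mu\times_H\Phi_W^{-1}(0)$.
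\end{enumerate}
\end{prop}

For Hamiltonian actions of compact groups, and so for $T^*G$, this is the theory of \cite{SL,BL}; see also \cite{OR}. The double $\fD$ is a quasi-Hamiltonian space, and $\Pi$ maps $\cN_x$ isomorphically onto $\ker d\Phi_x$ by inverting the 2-form \cite[Section 10]{AKSM}. The cross-section theorem and the logarithm of the moment map \cite[Sections 3 and 7]{AMM} replace a neighbourhood of $\Phi^{-1}(\mu)$ by a Hamiltonian $G_\mu$-space with the same 2-form on $\ker d\Phi$, so the Hamiltonian theory applies. The case of $\fM$ is reduced to the Hamiltonian one in Appendix \ref{app:B}.

As $H$-modules, $T_xX\simeq\fg\oplus\fg$, $T_\mu Y\simeq\fg$ and $\fg_\mu\cdot x\simeq\fg_\mu/\fh$. Therefore (a) and (b) give
\begin{equation}\label{W}
W\simeq\fg_\mu^\perp\oplus\fh\oplus\fh,\qquad \dim S=\dim W^H=\dim\fz-\dim\fz_\mu+2c .
\end{equation}

\subsection{A common model for the master systems}

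A master system is specified by a projection $\nu:X\to N$ onto one of the two factors, and by an equivariant map $\Psi:X\to P$. Its rings of Hamiltonians and of constants of motion are
\begin{equation}
\fH=\nu^*C^\infty(N)^G,\qquad \fF=\Psi^*C^\infty(P)^G .
\end{equation}
The flows of $\fH$ on $X$ are given explicitly in \cite{F23}, and they are complete.

The systems of the \emph{first kind} have $\nu=y$ and $\Psi=(y,\ty)$, on any of the three doubles. The systems of the \emph{second kind} have $\nu=g$ and live on $T^*G$ and $\fM$. The sixth system consists of the class functions of $g_1$ on $\fD$. The exchange $g_1\leftrightarrow g_2$ reverses the sign of \eqref{PB3}, inverts $\Phi$, and turns this system into one of the first kind. It therefore needs no separate discussion.

For the five remaining systems we introduce a group $\Gamma\supset G$ with Lie algebra $\fd$, acting on $P$. We also introduce equivariant maps $\gamma:X\to\Gamma$ and $j:\fg\to\fd$, with $\fd=\fg\oplus j\fg$:
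\[
\begin{array}{l|c|c|c|c|c}
 & P & \Psi & \Gamma & \gamma & j\xi\\ \hline
\hbox{first kind} & Y\times Y & (y,\ty) & G\times G & (1,g^{-1}) & (\xi,0)\\
\hbox{second kind, }T^*G & G\ltimes\fg & (g,\Phi) & G\ltimes\fg & (1,-\ty) & (0,\xi)\\
\hbox{second kind, }\fM & G^\bC & \ty^{-1/2}g\,\ty^{1/2} & G^\bC & \ty^{-1/2} & \ri\xi
\end{array}
\]
In the first row, $\Gamma$ acts factorwise, and $G\subset\Gamma$ and $N=Y\subset P$ are the diagonals. In the other rows, $\Gamma$ acts on $P=\Gamma$ by conjugation and $N=G\subset P$. The element $(\eta,a)\in G\ltimes\fg$ is the affine map $Z\mapsto\Ad_\eta Z+a$ of $\fg$.

In each row, $x\mapsto[\gamma(x),\nu(x)]$ is a $G$-equivariant diffeomorphism, and
\begin{equation}\label{model}
X\simeq\Gamma\times_GN,\qquad \Psi([\gamma,n])=\gamma\cdot n .
\end{equation}
So the $G$-action on $X$ extends to an action of $\Gamma$ for which $\Psi$ is equivariant. For $x\in X$ we abbreviate
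\[
n=\nu(x),\qquad \gamma=\gamma(x),\qquad p=\Psi(x),
\]
and we note that $\gamma$ commutes with $H$. The stabilizer $\Gamma_n$ is $G_n\times G_n$, $G_n\ltimes\fg_n$ or $G_n^\bC$, and its Lie algebra is $\fd_n=\fg_n\oplus j\fg_n$. The normal space to the orbit $\Gamma\cdot n\subset P$ at $n$ is isomorphic to $\fd_n$ as a $\Gamma_n$-module. This is clear in the first row. In the other rows the normal space is $\fd/(1-\Ad_n)\fd$, and $\Ad_n$ is semisimple.

There is also a $G$-equivariant diffeomorphism
\begin{equation}\label{split}
P\simeq N\times Y\quad\hbox{under which}\quad \Psi=(\psi,\Phi).
\end{equation}
In the first two rows we take $\psi=\nu$. Indeed, \eqref{Phi} can be solved smoothly for $\ty$; for $Y=\fP$ the solution is $\ty^{-1/2}=y^{-1/2}(y^{1/2}\Phi y^{1/2})^{1/2}y^{-1/2}$. In the last row $\Psi\Psi^\dagger=\Phi$, and \eqref{split} is the polar decomposition $\Psi=\Phi^{1/2}\psi$.

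For $\xi\in\fg_n$, let $v_\xi\in T_xX$ be the velocity at $t=0$ of the curve
\begin{equation}\label{curve}
t\mapsto[\gamma e^{t\,j\xi},n],
\end{equation}
which lies in a fibre of $\Psi$. Define $\theta_\xi\in T_n^*N$ by
\[
\theta_\xi(Z)=\langle\xi,Z\rangle\quad(N=\fg),\qquad \theta_\xi(Zn)=\langle\xi,Z\rangle\quad(N=G),\qquad \theta_\xi(Zn+nZ^\dagger)=\langle\xi,Z\rangle_\bI\quad(N=\fP).
\]
In the last case $Z\in\fg^\bC$, and $\theta_\xi$ is well defined because $\xi$ commutes with $n^{1/2}$. The map $\xi\mapsto\theta_\xi$ is a $G_n$-equivariant isomorphism from $\fg_n$ onto the annihilator of $\fg\cdot n$.

\begin{lem}\label{lem:v}
The map $\xi\mapsto v_\xi$ is an $H$-equivariant isomorphism $\fg_n\to\ker d\Psi_x$, and
\begin{equation}\label{Piv}
\Pi(\alpha,\nu^*\theta_\xi)=\alpha(v_\xi)\qquad\hbox{for all }\alpha\in\cN_x,\ \xi\in\fg_n .
\end{equation}
\end{lem}

\begin{proof}
Every tangent vector at $x$ is the velocity of a curve $[\gamma e^{tj\xi},n(t)]$, for unique $\xi\in\fg$ and $\dot n\in T_nN$. It is annihilated by $d\Psi$ if and only if $(j\xi)\cdot n+\dot n=0$. In each row of the table, $(j\xi)\cdot n$ is tangent to $N$ only when it vanishes, that is, when $\xi\in\fg_n$. This proves the first claim; equivariance holds because $\gamma$ commutes with $H$.

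For \eqref{Piv}, take functions with $dF_x=\alpha$ and $df_x=\nu^*\theta_\xi$. For the first kind, the curve \eqref{curve} is $(e^{t\xi}g,y)$.
\begin{itemize}
\item On $T^*G$ we have $d_2f=\xi$ and $[y,\xi]=0$, so \eqref{PB1} equals $\langle\nabla_1F,\xi\rangle$.
\item On $\fM$ we have $D_2f=\xi$. Also $b^{-1}\xi b\in\fg$, because $b\in y^{1/2}G$. So \eqref{PB2} equals $\langle D_1F,\xi\rangle_\bI$.
\item On $\fD$ we have $\nabla_2f=\nabla_2'f=\xi$ and $\langle\xi,\nabla_2F-\nabla_2'F\rangle=0$. So \eqref{PB3} gives $\{F,f\}=-\langle\nabla_1'F,\xi\rangle$.
\end{itemize}
In all three cases the result is $\alpha(v_\xi)$.

For the second kind on $T^*G$, the curve is $(g,y-t\xi)$, and \eqref{PB1} equals $-\langle\xi,d_2F\rangle$. For the second kind on $\fM$, put $k=(\ri\xi)_\fg$, so that $D_1f=\ri\xi-k$. By \eqref{PB2}, $\{F,f\}$ is the derivative of $F$ along $\dot g=[k,g]$, $\dot b=-(\ri\xi-k)b$. In terms of $y$ this reads
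\[
\dot g=[k,g],\qquad \dot y=-\ri(\xi y+y\xi)+[k,y].
\]
Modulo $\fg\cdot x$, this is the velocity of $(g,e^{-\ri t\xi}ye^{-\ri t\xi})$. The polar decomposition of $\gamma e^{\ri t\xi}$ shows that the last curve differs from \eqref{curve} by a $t$-dependent element of $G$. Since $\alpha$ is conormal, \eqref{Piv} follows.
\end{proof}

If $\varphi\in C^\infty(N)^G$, then $d\varphi_n=\theta_\xi$ for some $\xi$. Along the curve \eqref{curve} both $\Psi$ and the $G$-orbit of $\nu$ are constant. Hence \eqref{Piv} shows that $\fH$ Poisson commutes with itself and with $\fF$.

\section{Integrability on every symplectic leaf}\label{S:main}

Since $n$ is fixed by $H$, it belongs to $\fz$, to $\exp(\ri\fz)$, or to the centralizer of $H$ in $G$. In the first two cases the adjoint action of $n$ preserves every ideal of $\fz^\bC$, and we call every ideal of $\fz$ \emph{$n$-stable}. If $N=G$, then $\Ad_n$ restricts to an automorphism of $\fz$, which need not be inner, and $n$-stable means $\Ad_n$-invariant. Define
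\begin{equation}
\fz^\flat:=\hbox{the largest $n$-stable ideal of $\fz$ contained in $\fg_\mu$},\qquad \fz^\sharp:=\fz\cap(\fz^\flat)^\perp .
\end{equation}
Then $\fz^\sharp$ is an $n$-stable ideal as well, and $\fz_n=\fz_n^\flat\oplus\fz_n^\sharp$.

\begin{thm}\label{thm:main}
Consider any of the six master systems and any point $x\in X$, with the data \eqref{data} and $n=\nu(x)$. The symplectic leaf $S$ through $x$ has dimension $\dim\fz-\dim\fz_\mu+2c$. The restrictions of $\fH$ and $\fF$ to $S$ have functional dimensions $\delta$ and $\dim S-\delta$, respectively, where
\begin{equation}\label{delta}
\delta=\rank\fz_n^\sharp+c .
\end{equation}
In particular, the reduced system is integrable of rank $\delta$ on $S$.
\end{thm}

The dimension of $S$ was found in \eqref{W}. For the rest, we first check that the right-hand side of \eqref{delta} is constant on the manifold $M$ of Proposition \ref{prop:red}. Along $M$, the data \eqref{data} are fixed. If $N=\fg$ or $\fP$, then $\fz^\sharp$ does not depend on $n$, and $\rank\fz^\sharp_n=\rank\fz^\sharp$. If $N=G$, then $n$ stays in one connected component of the centralizer of $H$, so $\Ad_n|_\fz$ changes only by inner automorphisms. These preserve all ideals. Thus $\fz^\sharp$ is constant, and so is $\rank\fz^\sharp_n$ by Lemma \ref{lem:aut}.

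Call a point of $M$ \emph{generic} if the orbit types of $\nu$ and of $\Psi$ are constant near it in $M$. By (O2), the generic points form a dense open subset of $M$, and their images form a dense open subset of $S$. It is therefore enough to compute the spans of the differentials at a generic point $x$. There, (O1) gives
\begin{equation}\label{gen}
d\nu(T_xM)\subset\fg\cdot n+(T_nN)^{G_n},\qquad d\Psi(T_xM)\subset\fg\cdot p+(T_pP)^{G_p}.
\end{equation}

\subsection{Hamiltonians and constants of motion}

For $v\in T_xM$, write $[v]$ for its image in the tangent space $T_{[x]}S$. Since $\Phi$ factors through $\Psi$, Lemma \ref{lem:v} gives $T_xM\cap\ker d\Psi_x=\{v_\xi\mid\xi\in\fz_n\}$. Put
\begin{equation}
U=\{[v_\xi]\mid\xi\in\fz_n\},\qquad \fk=\fz\cap\fg_p .
\end{equation}

\begin{prop}\label{prop:U}
At a generic point $x\in M$ the following holds.
\begin{enumerate}
\item[(i)] The Hamiltonian vector fields of $\fH|_S$ span $U$.
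\item[(ii)] The common kernel of the differentials of $\fF|_S$ is $U$.
\item[(iii)] If $\xi\in[\fg_n,\fg_n]^H$, then $v_\xi\in\fg\cdot x$.
\item[(iv)] $\dim U=\dim\fz_n-\dim\fk+c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi\in\fz_n$. The covector $\nu^*\theta_\xi$ is conormal and $H$-fixed, so by (O1) it equals $df_x$ for some $f\in C^\infty(X)^G$. By \eqref{Piv} and Proposition \ref{prop:red}(a), the Hamiltonian vector of $f|_S$ at $[x]$ is $[v_\xi]$. Consequently $[v_\xi]$ depends only on the restriction of $\nu^*\theta_\xi$ to $T_xM$.

Let $\bar\xi$ be the average of $\xi$ over $G_n$. The covectors $\theta_\xi$ and $\theta_{\bar\xi}$ vanish on $\fg\cdot n$ and agree on $(T_nN)^{G_n}$. By \eqref{gen} we conclude that $[v_\xi]=[v_{\bar\xi}]$. By (O1), the covectors $\theta_{\bar\xi}$ are exactly the differentials at $n$ of the elements of $C^\infty(N)^G$. This proves (i). If $\xi\in[\fg_n,\fg_n]$, then $\bar\xi=0$, which proves (iii).

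The differentials of $\fF$ clearly annihilate $U$. Conversely, suppose that they annihilate $v\in T_xM$. By \eqref{gen} and (O1), $d\Psi(v)=\zeta\cdot p$ for some $\zeta\in\fg$. Averaging over $H$, we may take $\zeta\in\fz$. The second component in \eqref{split} gives $\zeta\cdot\mu=d\Phi(v)=0$, so $\zeta\in\fz_\mu$. Then $v-\zeta\cdot x\in T_xM\cap\ker d\Psi_x$, and $[v]\in U$. This proves (ii).

Finally, the kernel of the projection $T_xM\cap\ker d\Psi_x\to U$ is $(\fz_\mu\cdot x)\cap\ker d\Psi_x=\fk\cdot x$. It has dimension $\dim\fk-c$, and (iv) follows.
\end{proof}

The link between the rank and the stabilizer of $\Psi(x)$ was observed for regular points of $T^*G$ in \cite[Remark 4.4]{Fnotes}, and it is also used in \cite{MZ}. What remains is to determine $\fz_n$ and $\fk$.

\subsection{Regularity of the Lax variable}

The next lemma will be applied with $H'=H$ here, and with $H'=\{1\}$ in Section \ref{S:princ}.

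\begin{lem}\label{lem:ab}
Let $x\in X$ and let $H'$ be a closed subgroup of $G_x$. Put $\fa=\fg_n^{H'}$ and $\fs=[\fa,\fa]$. If $v_\xi\in\fg\cdot x$ for all $\xi\in\fs$, then $\fs=0$.
\end{lem}

\begin{proof}
Let $A$ and $K$ be the identity components of the centralizers of $H'$ in $G_n$ and in $G_p$, respectively. Suppose that $v_\xi=\zeta\cdot x$ with $\xi\in\fs$. By averaging we may assume that $\zeta$ is $H'$-fixed, and then $d\Psi(v_\xi)=0$ shows that $\zeta\in\mathrm{Lie}(K)$. So all $v_\xi$ with $\xi\in\fs$ are tangent to the $K$-orbit of $x$.

\emph{First kind.} The group $K$ fixes $y$ and $g^{-1}yg$, so $K$ and $gKg^{-1}$ both lie in $A$. It preserves the submanifold $\{(hg,y)\mid h\in A\}$, on which it acts by
\[
h\mapsto k\,h\,(gkg^{-1})^{-1}.
\]
This action descends to the quotient $\bar A$ of $A$ by its centre, a compact connected semisimple group with Lie algebra $\fs$. By assumption the orbit of the unit element is open in $\bar A$. It is also compact, so $K$ acts transitively.

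By an argument of Montgomery \cite{Mont}, the commutator subgroup $K'$ is transitive too. Indeed, the orbit space $\bar A/K'$ is a quotient of the torus $K/K'$, and so it is a torus. The fibration $\bar A\to\bar A/K'$ has connected fibres and $\pi_1(\bar A)$ is finite, so this torus is a point.

The Lie algebras of $K'$ and $gK'g^{-1}$ are contained in $\fs$, and by transitivity their dimension is at least $\dim\fs$. Hence both equal $\fs$, and $\Ad_g$ is an automorphism of $\fs$. Transitivity now says that $1-\Ad_g$ is surjective on $\fs$. By Lemma \ref{lem:aut}, this forces $\fs=0$.

\emph{Second kind.} Let $Q=A\exp(j\fa)$ be the identity component of the centralizer of $H'$ in $\Gamma_n$. Then $\gamma^{-1}K\gamma\subset Q$. The group $K$ preserves $\{[\gamma q,n]\mid q\in Q\}\simeq Q/A$, and it acts there through left multiplication by $\gamma^{-1}K\gamma$. Let $\mathfrak c$ be the centre of $\fa$. Dividing $Q/A$ by the central subgroup $\exp(j\mathfrak c)$ of $Q$, we obtain a $Q$-manifold that is diffeomorphic to $\fs$ through $\xi\mapsto\exp(j\xi)$. By assumption the compact group $K$ has an open orbit on it. Hence the vector space $\fs$ is compact, and $\fs=0$.
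\end{proof}

\begin{cor}\label{cor:ab}
At a generic point of $M$, the Lie algebra $\fz_n$ is Abelian.
\end{cor}

\begin{proof}
Since $[\fz_n,\fz_n]\subset[\fg_n,\fg_n]^H$, Proposition \ref{prop:U}(iii) allows us to apply Lemma \ref{lem:ab} with $H'=H$.
\end{proof}

\subsection{The stabilizer of the constants of motion}

Let $x\in M$ be generic, and let $Q$ be the identity component of the centralizer of $H$ in $\Gamma_n$. Its Lie algebra is $\fq=\fz_n\oplus j\fz_n$, so $Q$ is Abelian by Corollary \ref{cor:ab}. The compact group
\begin{equation}\label{K}
K:=G\cap\gamma Q\gamma^{-1}
\end{equation}
fixes $p$, commutes with $H$, and has Lie algebra $\fk$. Let $\fm$ be the orthogonal complement of $\fz^K$ in $\fz$.

\begin{lem}\label{lem:m}
At a generic point of $M$ we have $\fm\subset\fg_\mu$.
\end{lem}

\begin{proof}
The $H$-fixed part of the normal space to $\Gamma\cdot n$ at $n$ is isomorphic to $\fq$, on which $Q$ acts trivially. Translating by $\gamma$, we find that $K$ acts trivially on $(T_pP)^H/\fd^H\cdot p$. Since $\Psi$ is $\Gamma$-equivariant, $\fd^H\cdot p\subset d\Psi((T_xX)^H)$. Therefore $d\Psi((T_xX)^H)$ contains every non-trivial $K$-isotypic component of $(T_pP)^H$.

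By \eqref{split}, $(T_pP)^H=(T_{\psi(x)}N)^H\oplus(T_\mu Y)^H$, and the first summand is isomorphic to $\fz$ as a $K$-module. Let $E$ be the sum of the non-trivial isotypic components of the first summand. Then $\dim E=\dim\fm$.

Any $e\in E$ equals $d\Psi(v)$ for some $H$-fixed $v$. The second component of $e$ is zero, so $d\Phi(v)=0$ and $v\in T_xM$. By \eqref{gen}, $e=\zeta\cdot p+e_0$ with $\zeta\in\fg$ and $e_0$ fixed by $G_p$. Averaging over $H$ and then discarding the $K$-fixed part, we get $e=\zeta\cdot p$ with $\zeta\in\fm$. The second component of this equation reads $\zeta\cdot\mu=0$. Thus $E\subset(\fm\cap\fg_\mu)\cdot p$, and so $\dim\fm\le\dim(\fm\cap\fg_\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in M$ be generic. We first show that $\fk\subset\fz^\flat$. By Lemma \ref{lem:ideal}, the subalgebra generated by $\fm$ is an ideal of $\fz$, and by Lemma \ref{lem:m} it lies in $\fg_\mu$. Moreover, $[\fk,\fz]\subset\fm$ and $\fk\subset\fg_\mu$. Hence the ideal $\mathfrak i$ of $\fz$ generated by $\fk$ is contained in $\fg_\mu$.

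The ideal $\mathfrak i$ is $n$-stable. This is clear when $\psi=\nu$, for then $\fk\subset\fg_n$. In the remaining case $p=\gamma g\gamma^{-1}\in G^\bC$, with $\gamma\in\exp(\ri\fz)$. The automorphism $\Ad_p$ of $\fz^\bC$ fixes $\fk$ pointwise, so it preserves $\mathfrak i^\bC$. The inner automorphism $\Ad_\gamma$ preserves $\mathfrak i^\bC$ as well, and hence so does $\Ad_g$. We conclude that $\fk\subset\fz^\flat$, that is, $\fk=\fz^\flat\cap\fg_p$.

Next we show that $\dim\fk=\dim\fz_n^\flat$. If $\psi=\nu$, then $\fk=\fz^\flat\cap\fg_n\cap\fg_\mu=\fz_n^\flat$. In the remaining case write $p=\mu^{1/2}u$ with $u\in G$. The map $\Ad_p$ preserves $(\fz^\flat)^\bC$, and $\mu^{1/2}$ acts trivially on this space, so $\Ad_p=\Ad_u$ there. Hence $\fk$ is a real form of the fixed space of $\Ad_p$ in $(\fz^\flat)^\bC$. On $(\fz^\flat)^\bC$ the map $\Ad_p$ is conjugate to $\Ad_g$, and the equality of dimensions follows.

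Proposition \ref{prop:U}(iv) and Corollary \ref{cor:ab} now give
\[
\dim U=\dim\fz_n-\dim\fz_n^\flat+c=\dim\fz_n^\sharp+c=\rank\fz_n^\sharp+c=\delta .
\]
By parts (i) and (ii) of that proposition, $\fH|_S$ and $\fF|_S$ have functional dimensions $\delta$ and $\dim S-\delta$. The centralizer of $\fH|_S$ contains $\fF|_S$ and its differentials annihilate $U$, so it too has functional dimension $\dim S-\delta$. The flows are complete because they descend from complete flows on $X$.
\end{proof}

\begin{rem}
Each $P$ is a closed invariant submanifold of a linear representation of $G$. By Schwarz's theorem \cite{Schw}, finitely many invariant polynomials have the same span of differentials as $C^\infty(P)^G$ at every point. Hence a single finite set of real analytic constants of motion, polynomial in $\Psi$, suffices for all leaves at once.
\end{rem}

\section{The leaves of principal orbit type}\label{S:princ}

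Call a leaf \emph{principal} if its points have isotropy group $Z(G)$, the centre of $G$. By \eqref{W}, a principal leaf with central $\mu$ is a point. For $T^*G$ and $\fM$ there are no such leaves, because there a central $\mu$ means that $g$ and $y$ commute, and then a maximal torus fixes both.

\begin{thm}\label{thm:princ}
Let $X$ be any of the three doubles, and let $\mu\in Y$ be non-central.
\begin{enumerate}
\item[(i)] The set $\Phi^{-1}(\mu)$ is non-empty, and its points with isotropy group $Z(G)$ form a dense open subset of it.
\item[(ii)] Every principal leaf over $\mu$ has the dimension of the orbit $G\cdot\mu$, and both master systems have rank $\ell$ on it. For each of the two systems, the conditions that $\nu(x)$ is regular and $G_{\Psi(x)}=Z(G)$ hold on a dense open subset of the leaf.
\end{enumerate}
\end{thm}

For the first kind on $T^*G$, the two conditions in (ii) define the set $\mathcal M_{**}$ of \cite{Fnotes}. So every symplectic leaf of the principal stratum meets $\mathcal M_{**}/G$ in a dense subset, as was asked there.

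The proof of (i) uses the $r$-matrix form of the reduced brackets. Let $Y_0$ be $\fg_0$, $\exp(\ri\fg_0)$ or $G_0$, respectively. For regular $y\in Y_0$, define an operator $\rho$ on $\fg_\perp$ by
\[
\rho=(\ad_y)^{-1}\quad(Y=\fg),\qquad \rho=\ri\,\frac{\Ad_y+1}{\Ad_y-1}\quad(Y=\fP),\qquad \rho=\frac12\,\frac{\Ad_y+1}{\Ad_y-1}\quad(Y=G).
\]
It is antisymmetric and commutes with the action of $G_0$. Let $\alpha_1,\alpha_2\in\cN_x$, where $x=(g,y)$, and let $a_1,a_2\in\fg$ be their left derivatives with respect to $g$. If both covectors vanish on $T_yY_0$, and $a_i$ and $\Ad_g^{-1}a_i$ lie in $\fg_\perp$, then
\begin{equation}\label{rmat}
\Pi(\alpha_1,\alpha_2)=\langle\Ad_g^{-1}a_1,\rho\,\Ad_g^{-1}a_2\rangle-\langle a_1,\rho\,a_2\rangle .
\end{equation}
This is the content of Theorems 2.4, 3.10 and 4.3 of \cite{F23}. Those theorems are stated for differentials of invariant functions, but their proofs use only conormality. One solves the conormality condition for the derivative with respect to $y$, and substitutes the result into \eqref{PB1}, \eqref{PB2} or \eqref{PB3}.

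\begin{proof}[Proof of Theorem \ref{thm:princ}]
We begin with (ii). Here $\fz=\fg$ and $c=0$. Also $\fz^\flat=0$, since $\fg$ is simple and $\fg_\mu\ne\fg$. Theorem \ref{thm:main} gives the dimension and $\delta=\rank\fg_n=\ell$. At a generic point, $G_n$ is a maximal torus by Corollary \ref{cor:ab}. Then $\Gamma_n$ is connected, so the group $K$ in \eqref{K} is $G_p$. By Lemmas \ref{lem:m} and \ref{lem:ideal}, $\fm$ generates an ideal of $\fg$ contained in $\fg_\mu$. Hence $\fm=0$ and $G_p=Z(G)$.

Non-emptiness in (i) follows from Got\^o's argument \cite{Goto}. Let $g$ represent a Coxeter element $w$ of the Weyl group. Since $1-w^{-1}$ is invertible on $\fg_0$, the map $y\mapsto\Phi(g,y)$ sends $Y_0$ onto itself, and $Y_0$ meets every orbit in $Y$.

Openness follows from (O2). For density, again by (O2), it suffices to prove that $H=Z(G)$ whenever the orbit type is constant near $x$ in $\Phi^{-1}(\mu)$. After moving $x$ slightly within $M$, we may assume that it is also generic for the system of the first kind.

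\emph{Step 1: $y$ is regular.} For $\xi\in\fg_y$, the curve $(e^{t\xi}g,y)$ lies in $\Phi^{-1}(\mu)$, so its orbit type is constant for small $t$. By (O1), $v_\xi\in\fg\cdot x+(T_xX)^H$. If $\xi^H$ is the $H$-average of $\xi$, it follows that $v_\xi-v_{\xi^H}\in\fg\cdot x$. For $\xi\in[\fg_y,\fg_y]$ we also have $v_{\xi^H}\in\fg\cdot x$, by Proposition \ref{prop:U}(iii). Lemma \ref{lem:ab} with $H'=\{1\}$ now shows that $\fg_y$ is Abelian. After a conjugation, we may assume that $y$ is a regular element of $Y_0$, and then $H\subset G_0$.

\emph{Step 2: the identity component $H^0$ acts trivially on $W$.} The set $\Phi_W^{-1}(0)$ is a cone. So Proposition \ref{prop:red}(c) and the local constancy of the orbit type imply
\begin{equation}\label{cone}
\Phi_W^{-1}(0)=W^H .
\end{equation}
Let $V\subset\fg$ be a non-trivial real isotypic component for the torus $H^0$. Each $\zeta\in\fh$ acts on $V$ as $\lambda(\zeta)I$, where $\lambda\neq0$ is a linear form and $I$ is an orthogonal complex structure. We have $V\subset\fg_\perp$. The operators $\Ad_g$ and $\rho$ commute with $H^0$, so they preserve $V$ and commute with $I$.

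Because $y$ is regular, a conormal covector in the corresponding isotypic component of $\cN_x$ is determined by its left derivative $a\in V$, and $a$ can be arbitrary. Such a covector vanishes on the $H$-fixed space $T_yY_0$. By \eqref{rmat}, the form $\Pi$ on this component is $\langle a_1,Ra_2\rangle$, with
\[
R=(\Ad_g\,\rho\,\Ad_g^{-1}-\rho)|_V .
\]
By Proposition \ref{prop:red}(b), the corresponding component of $W$ is $V/\ker R$, and on it $\Phi_W$ equals $\pm\frac12\langle a,RIa\rangle\lambda$. The operator $RI$ is symmetric, and
\[
\tr(RI)=\tr_V(\Ad_g\,\rho I\,\Ad_g^{-1})-\tr_V(\rho I)=0 .
\]
If $R\ne0$, then $RI$ has eigenvalues of both signs. A suitable sum $a$ of two eigenvectors then satisfies $\langle a,RIa\rangle=0$ and $Ra\ne0$. Its class lies in $\Phi_W^{-1}(0)$ but not in $W^H$, contrary to \eqref{cone}. Hence $R=0$ for every $V$, and $H^0$ acts trivially on $W$.

\emph{Step 3.} It follows that $\Phi_W=0$, so $W=W^H$ by \eqref{cone}. By \eqref{W}, $H$ acts trivially on $\fg_\mu^\perp$. This space is non-zero, so it generates $\fg$ by Lemma \ref{lem:ideal}. Therefore $H=Z(G)$.
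\end{proof}

\section{The Liouville integrable leaves}\label{S:Liou}

By Theorem \ref{thm:main}, the reduced system on an arbitrary leaf is Liouville integrable if and only if
\begin{equation}\label{crit}
\dim\fz-\dim\fz_\mu=2\rank\fz_n^\sharp .
\end{equation}
In particular, it is Liouville integrable on all leaves with central $\mu$. We now make \eqref{crit} explicit in three situations.

\subsection{Principal leaves}

\begin{thm}\label{thm:L1}
Let $\mu$ be non-central. On a principal leaf over $\mu$, either of the two systems is Liouville integrable exactly in the following cases, and degenerately integrable otherwise:
\begin{enumerate}
\item[(A)] $X$ is any of the three doubles of $G=\SU(\ell+1)$, and $\mu$ has an eigenvalue of multiplicity $\ell$;
\item[(B)] $X=\fD$ with $G=\Spin(2\ell+1)$, $\ell\ge2$, and $\mu$ covers a conjugate of $\mathrm{diag}(-1,\dots,-1,1)\in\mathrm{SO}(2\ell+1)$.
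\end{enumerate}
Principal leaves exist for all these $\mu$. If $\ell\geq2$, the degenerately integrable leaves fill a dense subset of $X/G$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:princ}, principal leaves over $\mu$ exist, and they are Liouville integrable if and only if $\dim G\cdot\mu=2\ell$. These orbits are listed in Lemma \ref{lem:min}. The map $\Phi$ is a submersion on the dense open set of points with isotropy group $Z(G)$, so its value is regular on a dense subset of $X$. For $\ell\geq2$, a regular $\mu$ is of neither type (A) nor type (B).
\end{proof}

Case (A) gives the spinless Sutherland and Ruijsenaars--Schneider systems of \cite{KKS,FA,FK1,FK2,FKl}. In case (B) the conjugacy class of $\mu$ is the sphere $S^{2\ell}$. The reduced space is compact, and its principal part is dense and of dimension $2\ell$. There is no counterpart on $T^*G$ or $\fM$, since $\mathfrak{so}(2\ell)$ is not the centralizer of an element of $\mathfrak{so}(2\ell+1)$.

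\subsection{All leaves of the cotangent bundle and the Heisenberg double}

Let $Y=\fg$ or $\fP$. For each simple ideal $\fs$ of $\fz$, let $\mu_\fs$ be the component in $\fs$ of $\mu$ or of $\ri\log\mu$, respectively. Call $\fs$ \emph{active} if $\mu_\fs\ne0$. The automorphism $\Ad_g$ permutes the simple ideals, and we call a cycle of this permutation active if it contains an active ideal. For a cycle $C$ of length $k$ through $\fs$, let $r_C$ be the rank of the fixed subalgebra of $\Ad_g^k$ in $\fs$.

\begin{thm}\label{thm:L2}
On any leaf of $T^*G/G$ or $\fM/G$, the systems of the first and second kind have the ranks
\[
\delta_1=c+\sum_{\fs\ \mathrm{active}}\rank\fs,\qquad \delta_2=c+\sum_{C\ \mathrm{active}}r_C\ \le\ \delta_1 .
\]
The first system is Liouville integrable if and only if every active ideal $\fs$ is isomorphic to some $\mathfrak{su}(d)$, with $\mu_\fs$ having an eigenvalue of multiplicity $d-1$. The second is Liouville integrable if and only if, in addition, each active cycle contains just one active ideal and the corresponding automorphism $\Ad_g^k$ of that ideal is inner.
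\end{thm}

\begin{proof}
The centre of $\fz$ is $n$-stable and centralizes $\mu$. So $\fz^\sharp$ is the sum of the active ideals for the first kind, and the sum of the ideals in the active cycles for the second kind. The fixed subalgebra of $\Ad_g$ in the sum of the ideals of a cycle is isomorphic to the fixed subalgebra of $\Ad_g^k$ in one of them. This gives both formulas. By Lemma \ref{lem:aut}, $r_C\le\rank\fs$, with equality exactly when $\Ad_g^k$ is inner on $\fs$. Finally, the left-hand side of \eqref{crit} is the sum of the dimensions of the adjoint orbits of the $\mu_\fs$ in the active ideals. Lemma \ref{lem:min}, applied to each of these orbits, completes the proof.
\end{proof}

The two ranks can indeed differ.

\begin{exa}\label{exa}
Let $G=\Spin(7)$ and $X=T^*G$, and write $\bR^7=\bR^4\oplus\bR^3$. Let $g$ cover $\mathrm{diag}(1,-1,\dots,-1)$. Let $y\in\mathfrak{so}(4)$ have eigenvalues $\pm\ri a,\pm\ri b$ with $0<a<b$, and suppose that the first basis vector lies in neither of its two invariant planes.

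The image of $H$ in $\mathrm{SO}(7)$ lies between $\mathrm{SO}(3)$ and $\{\pm1_4\}\times\mathrm{SO}(3)$. Hence $c=0$ and $\fz=\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. The automorphism $\Ad_g$ exchanges the two ideals. The two components of $y$ have different norms, because its Pfaffian $\pm ab$ is non-zero. So both components of $\mu=y-g^{-1}yg$ are non-zero. The leaf through $(g,y)$ therefore has
\[
\dim S=4,\qquad \delta_1=2,\qquad \delta_2=1 .
\]
On this leaf one system is Liouville integrable, while its dual has three independent constants of motion.
\end{exa}

\subsection{All leaves for the special unitary groups}

Let $G=\SU(m)$ and let $X$ be any of the three doubles. Decompose $\bC^m=\bigoplus_{i=1}^rV_i\otimes\bC^{m_i}$, where the $V_i$ are pairwise inequivalent and irreducible under the pair $(g,y)$. Put $d_i=\dim V_i$. Let $\mu_i$ be the operator by which $\mu$ acts on $V_i$, and let $\cO_i$ be its orbit under conjugation by $\mathrm U(V_i)$.

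\begin{cor}\label{cor:SU}
On the leaf through $(g,y)$ both systems have the same rank $\delta$, and
\[
\dim S=2(r-1)+\sum_{i=1}^r\dim\cO_i,\qquad \delta=r-1+\sum_{\mu_i\ \textup{not scalar}}(d_i-1).
\]
They are Liouville integrable if and only if each $\mu_i$ has an eigenvalue of multiplicity at least $d_i-1$.
\end{cor}

\begin{proof}
By Schur's lemma, $H=\SU(m)\cap\prod_i\mathrm U(m_i)$. Hence $c=r-1$ and $\fz=\mathfrak{su}(m)\cap\bigoplus_i\mathfrak u(V_i)$. Any element of $G$ that centralizes $H$ acts on $\fz$ by an inner automorphism. So for both systems $\fz^\sharp$ is the sum of those $\mathfrak{su}(V_i)$ for which $\mu_i$ is not scalar, and $\rank\fz_n^\sharp=\rank\fz^\sharp$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:min}.
\end{proof}

\section{Summary and outlook}

The six reduced master systems are integrable on every symplectic leaf, and the invariants of the map $\Psi$ always provide enough constants of motion. The rank is given by \eqref{delta}. It equals $\ell$ on the principal leaves, which are dense in the reduced space at every non-central value of the moment map. For $\ell\ge2$ the generic leaves are degenerately integrable, and the Liouville integrable leaves are exactly those that satisfy \eqref{crit}. This confirms the conjecture of \cite{F23}.

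These statements concern each leaf separately. They do not assert the global conditions that enter the definition of \cite{CJRX}, which can fail by \cite{MZ}. We have also not listed the isotropy groups that occur for each $G$. Such a list would turn \eqref{crit} into a table for the lower strata of $\fD/G$ outside type $A$, where $\mu$ itself may act on $\fz$ by an outer automorphism. It would also be interesting to find Darboux coordinates and a many-body Hamiltonian for case (B) of Theorem \ref{thm:L1}.

\appendix

\section{Some Lie theoretic facts}\label{app:A}

\begin{lem}\label{lem:ideal}
Let $\mathfrak l\subset\fa$ be subalgebras of $\fg$. The subalgebra generated by the orthogonal complement of $\mathfrak l$ in $\fa$ is an ideal of $\fa$.
\end{lem}

\begin{proof}
It is normalized by $\mathfrak l$, because the complement is $\mathfrak l$-invariant. It is also normalized by the complement, which it contains.
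\end{proof}

The next statement is classical; see \cite{dS}.

\begin{lem}\label{lem:aut}
Let $\sigma$ be an automorphism of a compact Lie algebra $\fa$ that preserves an invariant inner product. The rank of the fixed subalgebra $\fa^\sigma$ does not change when $\sigma$ is composed with an inner automorphism. If $\fa$ is semisimple and non-zero, then $\fa^\sigma\ne0$, and $\rank\fa^\sigma=\rank\fa$ holds if and only if $\sigma$ is inner.
\end{lem}

\begin{lem}\label{lem:min}
If $\mu\in Y$ is non-central, then $\dim G\cdot\mu\ge2\ell$. Equality holds exactly in the cases \textup{(A)} and \textup{(B)} of Theorem \ref{thm:L1}.
\end{lem}

\begin{proof}
Take $\mu\in Y_0$. The dimension of its orbit is the number of roots of $\fg$ that are not roots of $\fg_\mu$.

Suppose first that the roots of $\fg_\mu$ span a space of dimension less than $\ell$. This is always so for $Y=\fg$ and $Y=\fP$. For a suitable choice of simple roots, $\fg_\mu$ then lies in the Levi subalgebra obtained by deleting one simple root $\alpha_k$. For each $i$, the sum of the simple roots on the path from $\alpha_k$ to $\alpha_i$ in the Dynkin diagram is a positive root outside this subalgebra. These $\ell$ roots give the inequality. Equality requires that $\fg_\mu$ be the Levi subalgebra and that the highest root be one of these sums. So the diagram is $A_\ell$ and $\alpha_k$ is an end node. This is case (A), where equality does hold.

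Otherwise $Y=G$, and $\mu$ is conjugate to the exponential of a vertex of the Weyl alcove. The diagram of $\fg_\mu$ is obtained from the extended Dynkin diagram by deleting a node of mark at least $2$ \cite{BdS}. For the classical types the dimensions of the orbits are
\[
\begin{array}{lll}
B_\ell\ (\ell\ge2): & 2k(2\ell+1-2k), & 2\le k\le\ell,\\
C_\ell\ (\ell\ge3): & 4k(\ell-k), & 1\le k\le\ell-1,\\
D_\ell\ (\ell\ge4): & 4k(\ell-k), & 2\le k\le\ell-2.
\end{array}
\]
For $G_2,F_4,E_6,E_7,E_8$ they are at least $6,16,40,64,112$, respectively. All these numbers exceed $2\ell$, except for $B_\ell$ with $k=\ell$. There the dimension is $2\ell$ and $\fg_\mu=\mathfrak{so}(2\ell)$, which is case (B).
\end{proof}

\section{The conjugation action on the Heisenberg double}\label{app:B}

The conjugation action $x\mapsto\eta\cdot x$ on $\fM$ is not a Poisson action. We explain why Proposition \ref{prop:red} holds for it nevertheless, with $\Phi$ as in \eqref{Phi}.

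For $x=(g,b)$, define $b_L\in B$ by $b_L^{-1}(b_L^{-1})^\dagger=\ty$. For $\eta\in G$, write $\eta b_L=b_L'\eta'$ with $b_L'\in B$ and $\eta'\in G$. The quasi-adjoint action is given by $\hat A_\eta(x)=\eta'\cdot x$, and it replaces $b_L$ by $b_L'$. It is a Poisson action on the symplectic manifold $(\fM,\omega)$, with Poisson--Lie moment map $\Lambda=b_Lb$; see \cite{Kli} and \cite[Section 3.1]{F23}. For fixed $x$ the map $\eta\mapsto\eta'$ is a bijection of $G$, so the two actions have the same orbits.

Write $b_L^{-1}=\ty^{1/2}u$ with $u=u(x)\in G$, and put $\kappa(x)=u^{-1}\cdot x$. Under $\hat A_\eta$, the element $u$ becomes $\eta'u\eta^{-1}$. Hence
\begin{equation}\label{kappa}
\kappa(\hat A_\eta x)=\eta\cdot\kappa(x),\qquad \Lambda\Lambda^\dagger=u^{-1}\ty^{-1/2}y\,\ty^{-1/2}u=\Phi(\kappa(x)).
\end{equation}
The map $\kappa$ is a diffeomorphism. Indeed, the value of $\ty^{-1/2}$ at $\kappa(x)$ is $b_Lu$, so $u$ is recovered smoothly from $\kappa(x)$ by the Iwasawa decomposition. We note also that, for the system of the second kind, $\Psi\circ\kappa=b_Lgb_L^{-1}$ is the conserved quantity used in \cite{F23}.

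By Alekseev's theorem \cite{Al}, there is a 2-form $\Omega$ on $B$ such that $\omega'=\omega-\Lambda^*\Omega$ is symplectic and $\hat A$ is a Hamiltonian action for $\omega'$, whose moment map is a constant multiple of $\ri\log(\Lambda\Lambda^\dagger)$. The $\omega$-orthogonal of the tangent space to an orbit is $\ker d\Lambda$. Therefore $\omega$ and $\omega'$ associate the same vector with each conormal covector. In particular, invariant functions have the same flows for both forms, and the restriction of $\Pi$ to the conormal spaces is $\hat A$-invariant.

A smooth map of the form $x\mapsto\eta(x)\cdot x$ acts on the conormal covectors at a given point in the same way as the constant group element $\eta(x)$. Applied to $\hat A_\eta$, this shows that the restriction of $\Pi$ to the conormal spaces is invariant under the conjugation action. Applied to $\kappa$, it then shows that the Poisson tensor of $\kappa_*\omega'$ agrees with $\Pi$ on the conormal spaces. By \eqref{kappa}, the conjugation action is Hamiltonian for $\kappa_*\omega'$, with moment map a constant multiple of $\ri\log\Phi$. Since $\kappa$ induces the identity on $\fM/G$, Proposition \ref{prop:red} for $\fM$ follows from the Hamiltonian case.

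\begin{thebibliography}{99}

\bibitem{Al} A.~Yu.~Alekseev, \emph{On Poisson actions of compact Lie groups on symplectic manifolds}, J. Differential Geom. 45 (1997) 241--256.

\bibitem{AKSM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002) 3--29.

\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998) 445--495.

\bibitem{AR} S.~Arthamonov and N.~Reshetikhin, \emph{Superintegrable systems on moduli spaces of flat connections}, arXiv:1909.08682.

\bibitem{BL} L.~Bates and E.~Lerman, \emph{Proper group actions and symplectic stratified spaces}, Pacific J. Math. 181 (1997) 201--229.

\bibitem{BdS} A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949) 200--221.

\bibitem{CJRX} Z.~Chen, K.~Jiang, N.~Reshetikhin and H.~Xiao, \emph{Superintegrability of stratified symplectic spaces}, arXiv:2609.01953.

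\bibitem{DK} J.~J.~Duistermaat and J.~A.~C.~Kolk, \emph{Lie Groups}, Springer, 2000.

\bibitem{F23} L.~Feh\'er, \emph{Poisson reductions of master integrable systems on doubles of compact Lie groups}, arXiv:2208.03728.

\bibitem{Fnotes} L.~Feh\'er, \emph{Notes on the degenerate integrability of reduced systems obtained from the master systems of free motion on cotangent bundles of compact Lie groups}, arXiv:2309.16245.

\bibitem{F24} L.~Feh\'er, \emph{Poisson--Lie analogues of spin Sutherland models revisited}, arXiv:2402.02990.

\bibitem{FA} L.~Feh\'er and V.~Ayadi, \emph{Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic reduction}, J. Math. Phys. 51 (2010) 103511.

\bibitem{FF} L.~Feh\'er and M.~Fairon, \emph{Integrable systems from Poisson reductions of generalized Hamiltonian torus actions}, arXiv:2507.12051.

\bibitem{FK1} L.~Feh\'er and C.~Klim\v c\'\i k, \emph{Poisson--Lie interpretation of trigonometric Ruijsenaars duality}, Commun. Math. Phys. 301 (2011) 55--104.

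\bibitem{FK2} L.~Feh\'er and C.~Klim\v c\'\i k, \emph{Self-duality of the compactified Ruijsenaars--Schneider system from quasi-Hamiltonian reduction}, arXiv:1101.1759.

\bibitem{FKl} L.~Feh\'er and T.~J.~Kluck, \emph{New compact forms of the trigonometric Ruijsenaars--Schneider system}, arXiv:1312.0400.

\bibitem{Goto} M.~Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949) 270--272.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31 (1978) 481--507.

\bibitem{Kli} C.~Klim\v c\'\i k, \emph{On moment maps associated to a twisted Heisenberg double}, Rev. Math. Phys. 18 (2006) 781--821.

\bibitem{MZ} G.~Ma and J.~Zhang, \emph{Stratified superintegrability of spin Calogero--Moser--Sutherland systems}, arXiv:2611.01002.

\bibitem{Mont} D.~Montgomery, \emph{Simply connected homogeneous spaces}, Proc. Amer. Math. Soc. 1 (1950) 467--469.

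\bibitem{Nekh} N.~N.~Nekhoroshev, \emph{Action-angle variables and their generalizations}, Trans. Moscow Math. Soc. 26 (1972) 180--198.

\bibitem{OR} J.-P.~Ortega and T.~S.~Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Birkh\"auser, 2004.

\bibitem{Res} N.~Reshetikhin, \emph{Degenerate integrability of the spin Calogero--Moser systems and the duality with the spin Ruijsenaars systems}, Lett. Math. Phys. 63 (2003) 55--71.

\bibitem{Schw} G.~W.~Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975) 63--68.

\bibitem{dS} J.~de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. 31 (1956) 41--89.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991) 375--422.

\bibitem{Zung} N.~T.~Zung, \emph{Torus actions and integrable systems}, arXiv:math/0407455.

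\end{thebibliography}

\end{document}
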